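# Exact uncertainty region and stability of a one-dimensional Bose-Einstein condensate under the extended uncertainty principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-dimensional Gross-Pitaevskii equation (GPE) under the extended uncertainty principle (EUP), for every deformation $\alpha>0$, trap frequency $\omega\ge0$ and coupling $g$. The uncertainties of the free bright and dark solitons are obtained in closed form. We then determine exactly which pairs $(\Delta X,\Delta P)$ occur for trapped ground states and for trapped dark solitons. They fill the region between the linear oscillator curve and the free soliton curve, and for each sign of $g$ the pair determines $\omega$ and $g$. The ground state obeys an explicit stability estimate for all times, and its $\Delta P$ increases strictly with $\alpha$. The previously reported thresholds in $\alpha$ for the validity of the EUP and for stability are absent.

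## I. Introduction

The GPE is the mean-field model of a dilute Bose-Einstein condensate [1]. Its one-dimensional stationary states in a box are Jacobi elliptic functions [2]. Orbital stability of attractive ground states at all frequencies was proved for bounded even wells on the line in [3] and in a ball in [4]. Fukaya, Ikeda and Kikuchi [5] extended it to unbounded even wells on the line. These results concern small perturbations and give no explicit constants.

The EUP models the effect of a curved background on quantum mechanics [6]. In units $\hbar=m=1$ it is generated by
$$\hat P=-i(1+\alpha x^2)\frac{d}{dx},\qquad \langle\Psi|\Phi\rangle=\int\Psi^*\Phi\,d\eta,\qquad d\eta=\frac{dx}{1+\alpha x^2},$$
and it states that
$$R\equiv\frac{2\,\Delta X\,\Delta P}{1+\alpha(\Delta X)^2}\ \ge 1.\tag{1}$$
The linear theory is well understood. The inequality and its extremal states go back, with $x$ and $p$ exchanged, to [7]. The oscillator variances appear in [8], and a sharp bound for a slit in [9].

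Benhadjira, Benkrane, Bentouila, Benzair and Aiadi [10] applied the EUP to a condensate. They restricted all integrals to $|x|\le1/\sqrt\alpha$ and used a sech trial function in the trap. They reported that (1) fails for the free bright soliton and holds for the free dark soliton only when $\alpha\gtrsim0.3$. For the trapped attractive condensate they found validity and stability only for $\alpha\lesssim0.15$, with $\Delta P$ decreasing in $\alpha$.

Here we treat the same equation without truncation or trial functions. The main results are the exact set of attainable uncertainties (Theorem 2) and the monotonicity of $\Delta P$ in $\alpha$ (Theorem 3). To our knowledge both are new. They rest on an energy inequality valid for either sign of $g$ (Theorem 1).

That inequality uses the density-quantile function of statistics [11] and is in the spirit of transport inequalities [12]. A related hidden convexity is used for fractional equations in [13]. Labelling states by their kinetic energy follows [4].

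## II. Mathematical analysis

The deformed GPE for a wave function of unit norm is
$$i\partial_t\Psi=\tfrac12\hat P^2\Psi+\tfrac12\omega^2x^2\Psi+g|\Psi|^2\Psi .$$
We put
$$y=\arctan(\sqrt\alpha\,x)\in I=(-\tfrac\pi2,\tfrac\pi2),\qquad \Psi=\alpha^{1/4}u(y),\qquad \kappa=\frac{\omega^2}{\alpha^2},\qquad\gamma=\frac{2g}{\sqrt\alpha}.$$
The energy is $E=\alpha\mathcal E/2$, where
$$\mathcal E=T+\kappa U+\tfrac\gamma2Q,\qquad T=\int_I|u'|^2,\quad U=\int_I\tan^2y\,|u|^2,\quad Q=\int_I|u|^4 .$$

If $T<\infty$, then $u$ is continuous up to the walls $y=\pm\pi/2$, and $U<\infty$ forces it to vanish there. Conversely, Hardy's inequality bounds $U$ by a multiple of $T$ on $H^1_0(I)$. The states with finite uncertainties are therefore exactly those in $H_0^1(I)$.

Real stationary states satisfy
$$-\phi''+V\phi+\gamma\phi^3=\nu\phi,\qquad V=\kappa\tan^2y .\tag{2}$$
If $\phi$ has a definite parity, then $(\Delta P)^2=\alpha T$, $(\Delta X)^2=U/\alpha$ and $R=2\sqrt{TU}/(1+U)$. The functions $1$, $\tan^2y$ and $\phi^2$ are linearly independent, because $\phi$ vanishes at the walls. Hence $\phi$ determines $\kappa$ and $\gamma$.

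The usual argument [7] gives
$$1+U=-2\int_I\tan y\,\phi\phi'\le2\sqrt{TU}.\tag{3}$$
Equality requires $\phi\propto\cos^\lambda y$, which solves (2) only if $\gamma=0$. Thus $R>1$ whenever $g\neq0$.

### A. Null potential [V(x)=0]

For $\sigma>0$ and odd $l\ge1$, define
$$(c_l,t_l)=\begin{cases}(\operatorname{sech}^2l\sigma,\ \tanh l\sigma),& g<0,\\ (\operatorname{csch}^2l\sigma,\ \coth l\sigma),& g>0.\end{cases}$$
We show that the free state with $j-1$ nodes has
$$|g|=2\pi j^2\sqrt\alpha\sum_lc_l,\qquad T=j^2\,\frac{\sum_l l^2c_l}{\sum_lc_l},\qquad 1+U=2j\,\frac{\sum_lt_lc_l}{\sum_lc_l}.\tag{4}$$
The first relation fixes $\sigma$ uniquely, since $\sum c_l$ decreases from $\infty$ to $0$. The bright soliton has $g<0$ and $j=1$. The dark soliton has $g>0$ and $j=2$.

Let $k$ be the elliptic modulus with nome $e^{-2\sigma}$, and put $b=2\mathsf K(k)/\pi$ and $\xi=y+\pi/2$. The nodeless solutions [2] are $a\operatorname{cn}(by)$ with $\gamma a^2=-2k^2b^2$, and $a\operatorname{sn}(b\xi)$ with $\gamma a^2=2k^2b^2$. Their Fourier series [14] are
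$$\operatorname{cn}(by)=\frac2{kb}\sum_l\operatorname{sech}(l\sigma)\cos ly,\qquad \operatorname{sn}(b\xi)=\frac2{kb}\sum_l\operatorname{csch}(l\sigma)\sin l\xi .$$
Parseval's identity gives the first two relations in (4) for $j=1$.

The Fourier series of $\operatorname{sn}^2$ [14] gives
$$\phi^2\propto\sum_{p\ge1}\frac{(\mp1)^{p+1}\,p}{\sinh2p\sigma}\,\sin^2p\xi ,$$
with the upper sign for $g<0$. Now $1+U=\int_0^\pi\phi^2\csc^2\xi\,d\xi$ and $\int_0^\pi\sin^2p\xi\,\csc^2\xi\,d\xi=p\pi$. Therefore $1+U=2A_2/A_1$, where
$$A_i=\sum_{p\ge1}\frac{(\mp1)^{p+1}p^i}{\sinh2p\sigma}.$$
Inserting $1/\sinh2p\sigma=2\sum_le^{-2pl\sigma}$ and summing over $p$ yields $A_1=\frac12\sum c_l$ and $A_2=\frac12\sum t_lc_l$. This is the third relation.

Finally, the substitution $\xi\to j\xi$ preserves the norm, multiplies $\gamma$ and $T$ by $j^2$, and multiplies $1+U$ by $j$. This proves (4).

For the bright soliton, the Euler-Maclaurin formula gives, as $\sigma\to0$,
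$$2\sigma\sum c_l\simeq1,\qquad 2\sigma^3\sum l^2c_l\simeq\frac{\pi^2}{12},\qquad 2\sigma\sum t_lc_l=\frac12+\frac{\sigma^2}6+\frac{7\sigma^4}{45}+O(\sigma^6).$$
Here $\simeq$ neglects terms smaller than every power of $\sigma$. At fixed $g$ we obtain
$$(\Delta X)^2=\frac{\pi^2}{3g^2}\Big(1+\frac{14\pi^2\alpha}{15g^2}+O(\alpha^2)\Big),\qquad R=\frac\pi3\Big(1+\frac{2\pi^2\alpha}{15g^2}+O(\alpha^2)\Big).\tag{5}$$

### B. Harmonic trap

Throughout this subsection $\kappa\ge0$, so the free case is included.

#### 1. Variational analysis

Let $\mathcal S_0$ be the set of normalized complex functions in $H_0^1(I)$, and $\mathcal S_1$ the subset of odd ones. Put $J_0=I$ and $J_1=(0,\pi/2)$.

For $u\in\mathcal S_0$, let $Y_u(m)$, $0<m<1$, be the generalized inverse of $m=\int_{-\pi/2}^y|u|^2$. Define the profile $r_u(m)=|u(Y_u(m))|^2$. On each component of $\{u\ne0\}$ we have $dm=|u|^2dy$ and $r_u'=2|u|'/|u|$. Summing over components gives $r_u\in H_0^1(0,1)$ and
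$$T=\tfrac14\|r_u'\|^2+B(u),\qquad Q=\int r_u\,dm,\qquad \kappa U=\int V(Y_u)\,dm,\qquad dY_u\ge\frac{dm}{r_u}.$$
Norms are taken in $L^2(0,1)$, and $B(u)=\int_I\big(|u'|^2-(|u|')^2\big)\ge0$. The interaction is linear in $r_u$, so its sign will play no role.

**Theorem 1.** *Let $n\in\{0,1\}$, $\kappa\ge0$ and $\gamma\in\mathbb R$. Exactly one real solution $\phi\in\mathcal S_n$ of (2) is positive on $J_n$. For every $u\in\mathcal S_n$,*
$$\mathcal E(u)-\mathcal E(\phi)\ \ge\ \tfrac14\|r_u'-r_\phi'\|^2+\kappa\|Y_u-Y_\phi\|^2+B(u).\tag{6}$$

*Proof.* Since $Q\le\max|u|^2\le\sqrt T$, the energy is coercive and has a minimizer. We may take it nonnegative on $J_n$, and uniqueness for the ODE (2) makes it positive there.

Let $\phi$ be any solution that is positive on $J_n$, and define
$$W=\frac{\phi''}{\phi}=V+\gamma\phi^2-\nu,\qquad \Pi=\phi'^2-W\phi^2+\tfrac\gamma2\phi^4 .$$
Then $\Pi'=-V'\phi^2$. If $\kappa=0$, then $\Pi$ is constant and equals $\phi'(\pi/2)^2$.

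If $\kappa>0$, write $\kappa=\lambda(\lambda-1)$ with $\lambda>1$, and fix $\lambda'\in(1,\lambda)$. At a small distance $d$ from a wall, $W=\kappa d^{-2}+O(1)$, so
$$(-\partial_y^2+W)\,d^{\lambda'}\ge\epsilon\,d^{\lambda'-2}\tag{7}$$
for some $\epsilon>0$. The maximum principle gives $\phi=O(d^{\lambda'})$, and then $\phi'=O(d^{\lambda'-1})$. Hence $V'\phi^2$ is integrable and $\Pi\to0$ at the walls. Since $\Pi$ is nonincreasing in $|y|$, it is bounded and nonnegative in both cases.

We work on the mass interval corresponding to $J_n$. For $n=1$ the two halves contribute equally. In the variable $m$, Eq. (2) gives
$$r_\phi''=\gamma-\frac{2\Pi}{r_\phi^2},\qquad \frac{d\Pi}{dm}=-V'(Y_\phi).\tag{8}$$
We may test the first equation against any nonnegative $\chi\in H_0^1$: use $(\chi-\epsilon)_+$ and monotone convergence. Taking $\chi=r_u$ and $\chi=r_\phi$ and subtracting, we find
$$\begin{aligned}\tfrac14\|r_u'\|^2-\tfrac14\|r_\phi'\|^2+\tfrac\gamma2\int(r_u-r_\phi)&=\tfrac14\|r_u'-r_\phi'\|^2+\int\Pi\,\frac{r_u-r_\phi}{r_\phi^2}\\&\ge\tfrac14\|r_u'-r_\phi'\|^2+\int\Pi\Big(\frac1{r_\phi}-\frac1{r_u}\Big).\end{aligned}$$

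Next, $V''\ge2\kappa$ implies
$$\int\big(V(Y_u)-V(Y_\phi)\big)\ge\kappa\|Y_u-Y_\phi\|^2+\int V'(Y_\phi)(Y_u-Y_\phi).$$
By the second equation in (8), the last integral equals
$$\int\Pi\,d(Y_u-Y_\phi)-\big[\Pi\,(Y_u-Y_\phi)\big]\ \ge\ \int\Pi\Big(\frac1{r_u}-\frac1{r_\phi}\Big).$$
The boundary terms have the right sign because $Y_\phi$ covers all of $J_n$. On adding the two estimates, the terms containing $\Pi$ cancel and (6) follows.

If $r_u=r_\phi$, then $dY_u\ge dY_\phi$. Since $Y_\phi$ already covers $J_n$, this forces $|u|=|\phi|$. If also $B(u)=0$, the phase of $u$ is constant on $J_n$. So $\phi$ is the only minimizer up to a phase, which proves uniqueness. ∎

For $n=0$, $\phi$ is the ground state, and it is even by uniqueness. For $n=1$ and $g>0$, it is the dark soliton.

Minimizing sequences converge in $H^1$ up to a phase, because the embedding in $C(\bar I)$ is compact and $T+\kappa U$ is an equivalent squared norm. In particular, $\phi$ depends continuously on $(\kappa,\gamma)$ in $H_0^1$.

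The form domain of the linear Hamiltonian is the algebra $H_0^1(I)$, and the energy is coercive. The standard theory therefore gives a global flow that conserves norm, energy and parity, and the compactness above gives orbital stability in $\mathcal S_n$ [15].

Inequality (6) says more. Let $\Phi$ be the stationary state in the original units. Take any initial state in $\mathcal S_n$, with energy excess $\delta E$ of any size. Then, for all $t$,
$$\max\Big\{\big|\langle\hat P^2\rangle_t^{1/2}-\Delta P_\Phi\big|,\ \ \big|\max|\Psi(t)|^2-\max|\Phi|^2\big|,\ \ \omega\,d_W(t)\Big\}\le\sqrt{2\,\delta E}.\tag{9}$$
Here $d_W=\|Y_u-Y_\phi\|/\sqrt\alpha$ is the quadratic Wasserstein distance between the densities in the variable $\eta$. The first bound follows from the triangle inequality, and the second from $\max|\chi|\le\frac12\|\chi'\|$ on $H_0^1(0,1)$.

We also need to compare the states with parameters $\beta_1(\kappa,\gamma)$ and $\beta_2(\kappa,\gamma)$, where $0<\beta_1<\beta_2$ and $(\kappa,\gamma)\neq(0,0)$. Apply (6) to each with the other as $u$, and eliminate $\kappa U+\gamma Q/2$. This gives
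$$(\beta_2-\beta_1)(T_2-T_1)\ge\tfrac14(\beta_1+\beta_2)\|r_1'-r_2'\|^2\ge(\beta_1+\beta_2)\big(\sqrt{T_2}-\sqrt{T_1}\big)^2 .$$
The two states differ, so the middle term is positive. It follows that
$$T\text{ is strictly increasing in }\beta,\qquad \sqrt T/\beta\text{ is nonincreasing in }\beta.\tag{10}$$

#### 2. The attainable uncertainties

For $\gamma=0$ we have $\phi\propto\sin^ny\cos^\lambda y$ and $\mathcal E=(2n+1)\lambda+n^2$. Differentiating in $\kappa=\lambda(\lambda-1)$ gives $U=(2n+1)/(2\lambda-1)$, and hence
$$4TU=(1+U)\big((2n+1)^2+U\big),\qquad 0<U\le2n+1 .$$
Call this curve $U_{\rm lin}(T)$, for $T\ge(n+1)^2$. When $n=0$ it lies on $R=1$.

Let $U_\pm(T)$ be the curves (4) with $j=n+1$ and $\pm g>0$. By (10) they are graphs over $T$.

**Theorem 2.** *Fix $\alpha>0$, $n\in\{0,1\}$ and a sign $\pm$. The map $(\omega,g)\mapsto(T,U)=\big((\Delta P)^2/\alpha,\ \alpha(\Delta X)^2\big)$ is a bijection from $\{\omega\ge0,\ \pm g>0\}$ onto*
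$$\big\{\,T>(n+1)^2,\quad U_{\rm lin}(T)<U\le U_\pm(T)\,\big\}.$$
*The upper bound is attained exactly when $\omega=0$.*

*Proof.* Write $(\kappa,\gamma)=\beta(\cos\theta,\pm\sin\theta)$ with $0\le\theta\le\pi/2$. On each ray, $T$ increases strictly from $(n+1)^2$.

We first show that $T$ is unbounded on each ray. For $\theta=0$ this is explicit. For $\theta>0$, suppose that $T$ stays bounded as $\beta\to\infty$. Then a subsequence of $\phi$ converges uniformly to a normalized $\phi_\infty\in H_0^1$, and $\nu/\beta$ stays bounded because $\nu=T+\kappa U+\gamma Q$.

Dividing (2) by $\beta$ shows that $\phi_\infty^2=C_1+C_2\tan^2y$ wherever $\phi_\infty\ne0$. On a component of that set, this expression must vanish at both ends. The component is then $(-a,a)$ with $a<\pi/2$, and the zeros of $\phi_\infty^2$ are simple. This contradicts $\phi_\infty'\in L^2$.

Consequently each level set $T=T_0>(n+1)^2$ is a continuous curve $\beta(\theta)$. It joins a linear state at $\theta=0$ to a free state at $\theta=\pi/2$.

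Suppose two states on this curve have the same $U$. If both couplings are nonzero, minimality gives $\gamma_1Q_1\le\gamma_1Q_2$ and $\gamma_2Q_2\le\gamma_2Q_1$. The couplings have the same sign, so $Q_1=Q_2$. If one coupling vanishes, $Q$ does not enter that energy. In either case both states minimize the same energy. They therefore coincide, and so do their parameters.

Thus $U$ is continuous and injective in $\theta$, hence strictly monotone. The linear state uniquely minimizes $T+\kappa U$ for its own $\kappa>0$, so $U_{\rm lin}(T_0)<U_\pm(T_0)$. It follows that $U$ takes each value in $(U_{\rm lin},U_\pm]$ exactly once for $0<\theta\le\pi/2$. ∎

For ground states, (4) gives $U_-<1<U_+$. At fixed $T$, the ratio $R$ increases with $U$ for $U<1$. So the attractive ground states, over all $\alpha$, $\omega$ and $g<0$, fill exactly the interval
$$1<R\le R_*,\qquad R_*^2=\max_{\sigma>0}\frac{\big(\sum l^2c_l\big)\big(2\sum t_lc_l-\sum c_l\big)}{\big(\sum t_lc_l\big)^2}.\tag{11}$$
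The maximum exists and exceeds $\pi^2/9$. Indeed, along the free curve $R\to1$ as $\sigma\to\infty$, while by (5) $R\to\pi/3$ from above as $\sigma\to0$.

For repulsive ground states, $U=1$ occurs at every $T>1$. There $R=\sqrt T$, so $R$ takes every value in $(1,\infty)$.

#### 3. Dependence on the deformation parameter

**Theorem 3.** *For all fixed $\omega\ge0$ and $g\in\mathbb R$, the ground state $\Delta P$ is strictly increasing in $\alpha\in(0,\infty)$. For $\omega=0$ the same holds for every state in (4). If moreover $g>0$, the $\Delta X$ of these free states is strictly decreasing in $\alpha$.*

*Proof.* Let $\phi$ be the ground state, and put $L=-\partial_y^2+W+2\gamma\phi^2$.

*Step 1: $L$ is positive on $\phi^\perp$.* For real $h\in H_0^1$ with $h\perp\phi$, let $u_\epsilon$ be the normalization of $\phi+\epsilon h$. By (6),
$$\max|r_{u_\epsilon}-r_\phi|^2\le\mathcal E(u_\epsilon)-\mathcal E(\phi)=\epsilon^2\langle h,Lh\rangle+O(\epsilon^3).$$
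At the mass coordinate of an interior point $y$,
$$r_{u_\epsilon}-r_\phi=2\epsilon\,\phi^2\big(H/\phi^2\big)'+o(\epsilon),\qquad H(y)=\int_{-\pi/2}^y\phi h .$$
So $\langle h,Lh\rangle\ge0$, and equality forces $H\propto\phi^2$, that is, $h\propto\phi'$.

A nonzero such $h$ would minimize the form on $\phi^\perp$, so $Lh\propto\phi$. Since $L\phi'=-V'\phi$, this requires $\kappa=0$. But then $\phi'$ does not vanish at the walls, so $h\notin H_0^1$.

Hence $L>0$ on $\phi^\perp$. As $L$ is a compact perturbation of an isomorphism $H_0^1\to H^{-1}$, the implicit function theorem shows that $\phi$ is real-analytic in the parameters.

*Step 2: reduction to one derivative.* Let $e(s,\kappa,\gamma)=\min(sT+\kappa U+\gamma Q/2)$, and let a dot denote $\partial_s$ at $s=1$. The first derivatives of $e$ are $T$, $U$ and $Q/2$. Hence $\partial_\kappa T=\dot U$ and $\partial_\gamma T=\dot Q/2$, while stationarity gives $\dot T+\kappa\dot U+\gamma\dot Q/2=0$. Therefore
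$$\frac{d(\Delta P)^2}{d\alpha}=T-2\kappa\,\partial_\kappa T-\frac\gamma2\,\partial_\gamma T=\frac12\big(A-3\kappa\dot U\big),\qquad A=2T+\dot T.\tag{12}$$
By (10) with $\beta=1/s$, we have $A\ge0$. So (12) is nonnegative for $\kappa=0$. In Steps 3 to 5 we assume $\kappa>0$ and prove $3\kappa\dot U\le A$.

*Step 3: the shape of $W$ on $(0,\pi/2)$.* If $\gamma\le0$, then $r_\phi$ is concave by (8). So $\phi$ decreases and $W$ increases.

If $\gamma>0$, put $\Lambda=\phi'^2-\phi\phi''$, which tends to zero at the walls. It satisfies
$$\Lambda'=-\phi^2W',\qquad (\Lambda'/\phi^2)'=2\gamma\Lambda-V''-4\gamma\phi'^2 .$$
Thus $\Lambda$ has no negative minimum, and $\Lambda\ge0$. Consequently $w=-\phi'/\phi$ is nondecreasing, and it is nonnegative for $y>0$.

The function $\Theta=W'/\phi^2=V'/\phi^2-2\gamma w$ obeys
$$(\phi^2\Theta')'=(V''+2wV')'+2\gamma\phi^4\Theta .$$
The first term on the right is positive, so $\Theta$ has no positive local maximum. Since $\Theta(0)=0$, it stays positive once it becomes positive. Hence $W$ is first nonincreasing and then increasing.

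*Step 4: the sign of $z=\dot\phi$.* The function $z$ is even and orthogonal to $\phi$, and it solves $Lz=(W+\dot\nu)\phi$. Let $J$ be a component of $\{z\ne0\}$ in $(0,\pi/2)$. If the form of $L$ is positive on the restriction of $z$ to $J$, then $W+\dot\nu$ has the sign of $z$ somewhere in $J$.

For $\gamma\ge0$ this applies to every $J$, by even extension. Indeed $L\ge-\partial_y^2+W\ge0$, and the kernel of the latter operator is spanned by $\phi$. For $\gamma<0$ it applies to every $J$ not adjacent to $0$, by odd extension and Step 1.

Suppose $z$ took the signs $-,+,-$ in this order. For $\gamma\ge0$, $W+\dot\nu$ would take the signs $-,+,-$. For $\gamma<0$, it would take the signs $+,-$. Both contradict Step 3.

Now put $F(y)=\int_y^{\pi/2}\phi z$, which vanishes at $0$ and at $\pi/2$. The sign pattern just excluded implies that there is $y_0\in[0,\pi/2]$ with
$$F\le0\ \text{ on }(0,y_0),\qquad F\ge0\ \text{ on }(y_0,\pi/2).\tag{13}$$

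*Step 5: the virial identity.* Integrating $\Pi$ over $I$, once directly and once by parts, gives
$$2sT+\frac\gamma2Q=\int_IyV'\phi^2 .$$
The barrier (7), applied to the equation for $z$, gives $z=O(d^{\lambda'})$ locally uniformly in $s$. We may therefore differentiate under the integral and integrate by parts. With $G=(yV)'$, we obtain
$$A=2\int_IG\phi z=4\int_0^{\pi/2}G'F,\qquad \kappa\dot U=4\int_0^{\pi/2}V'F .$$

The function $V'$ is odd with positive Taylor coefficients, so $yV''/V'$ increases from $1$. Hence
$$q=\frac{V'}{G'}=\frac1{2+yV''/V'}$$
decreases from $1/3$. By (13), $(q-q(y_0))\,G'F\le0$ everywhere. Integration gives $\kappa\dot U\le q(y_0)A\le A/3$.

Thus (12) is nonnegative for all parameters. The function $(\Delta P)^2$ is analytic and nondecreasing in $\alpha$. It is not constant, since $(\Delta P)^2\ge\alpha$. It is therefore strictly increasing.

*Step 6: free states.* For $\omega=0$, the substitution $\xi\to j\xi$ transfers the result to every $j$.

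If also $\gamma>0$, then $W$ decreases on $(0,\pi/2)$. The argument of Step 4 shows that $z$ cannot be negative and later positive. So $F\le0$, and $\gamma\,\partial_\gamma U=-\dot U\ge0$. By (4), $U$ is then nondecreasing in $\gamma$ for every $j$. Since $\gamma$ decreases with $\alpha$, the quantity $(\Delta X)^2=U/\alpha$ is strictly decreasing. ∎

## III. Discussions

These results compare with those of [10] as follows.

1. The free bright soliton is a physical state for every $\alpha$. The sech and tanh profiles of [10] do not vanish at the ends of the integration range. Cutting (3) off at $y=\pm\pi/4$ leaves a boundary term $2\phi(\pi/4)^2$, so the truncated moments need not satisfy (1).

2. The free dark soliton has no threshold near $\alpha=0.3$. The trends observed for it in [10], decreasing $\Delta X$ and increasing $\Delta P$, hold for all $\alpha$ by Theorem 3.

3. The trapped ground state has no instability near $\alpha=0.15$, or at any other value. The right side of (9) depends on $\alpha$ and $g$ only through the energy excess.

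4. The ground state $\Delta P$ rises with $\alpha$. The decrease from which [10] inferred a reduced depletion does not occur. A maximum of $\Delta X$ can occur, however. For the free bright soliton, $\Delta X$ first grows by (5), and it tends to zero as $\alpha\to\infty$ because $U<1$.

5. The length $1/\sqrt\alpha$ bounds $\Delta X$ for every attractive ground state. It does not follow from (1), and the free repulsive ground states exceed it.

6. Attraction can raise $R$ only up to the constant $R_*$ of (11). This constant exceeds the value $\pi/3$ of the undeformed bright soliton. For orientation, the leading terms of (4) at $e^{-2\sigma}=0.3$ give $T\approx2.34$, $U\approx0.190$ and $R\approx1.12$. We have not certified a decimal value of the maximum.

Theorem 1 establishes stability of the dark soliton only under odd perturbations. We have not determined how $\Delta X$ varies with $\alpha$ when $\omega>0$, nor how $\Delta P$ varies for the trapped dark soliton. Quantum depletion lies outside the mean-field equation and is not treated.

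## IV. Conclusion

Every interacting ground state and dark soliton of the deformed GPE satisfies the EUP strictly, for all $\alpha>0$. Their uncertainties fill an explicit region bounded by the linear oscillator and the free soliton. Given $\alpha$, the node number and the sign of the interaction, the two uncertainties determine the trap frequency and the coupling. The ground state is stable for all parameters, and its momentum uncertainty always grows with the deformation.

## Data availability

The work is analytical and involves no data or simulations.
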